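# Short proofs of De Simoi's theorems on escaping orbits and elliptic islands

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Simoi's two main theorems on a ball bouncing in a weak power-law potential say that the escaping set has full Hausdorff dimension, and that elliptic islands of period 2 occur at arbitrarily high energy for almost every amplitude. We give short proofs of both at full strength. The first uses monotonicity along vertical lines. The second uses a rescaling to the Hénon map and a spacing estimate for fractional powers, which we also prove.

## 1. Introduction

A ball moves in the potential $x^\alpha$ and bounces on a plate of height $\phi(t)=\phi_0+\frac{A}{2\pi}\sin 2\pi t$. In the static wall approximation, the collision time $t\in\mathbb R/\mathbb Z$ and the velocity $v$ evolve by the area-preserving map

$$
F(t,v)=\bigl(t+T(v),\ v+g(t+T(v))\bigr),\qquad T(v)=Cv^\gamma,\qquad g(t)=a\cos 2\pi t .
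$$

Here $C>0$ is fixed, $a=2A>0$, and $\gamma=2/\alpha-1$. Only large $v$ will matter.

The *escaping set* $\mathcal E$ consists of the points whose orbits $(t_n,v_n)$ satisfy $v_n\to\infty$. An *elliptic island of period 2* is an elliptic point of period 2 surrounded by closed invariant curves of $F^2$, on which $F^2$ is conjugate to irrational rotations.

**Theorem A.** *If $\gamma>1$ (that is, $0<\alpha<1$), then $\dim_H\mathcal E=2$ for every $a>0$.*

**Theorem B.** *If $\gamma>1$, then for almost every $a>0$ there are elliptic islands of period 2 with arbitrarily large $v$. If $1<\gamma<2$ (that is, $2/3<\alpha<1$), this holds for every $a>0$.*

### Previous work

Both theorems are due to De Simoi [1]; see also his thesis [2]. I know of no other proofs. The set $\mathcal E$ has measure zero for $\gamma>5$ by Dolgopyat [4], and for $\gamma>2$ by De Simoi [3].

### What is new

The contribution is the proofs, which use no lemma from [1].

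| Step | In [1] | Here |
|---|---|---|
| Expansion | Cone fields and reduction to a model system | A recurrence with positive coefficients |
| Dimension | Running dimensions, then transversality to stable directions | One mass bound, integrated over vertical lines |
| Periodic orbits | A reversor, classification of orbits, geometry of the elliptic locus | One affine rescaling |
| Twist condition | Computer algebra | A sum of two positive numbers is nonzero |
| Almost every $a$ | Asymptotic pair correlations and the Erdős–Rényi lemma | One upper bound and weak compactness in $L^2$ |

The last row also replaces a step that I could not justify. In the arXiv version of [1] (Step four of "Arithmetic condition"), an error of order $n^{-1}$ per "wave" is discarded. When the two indices are comparable to $n$, the corresponding main term has order $n^{4/\gamma-3}$, which is smaller than that error for $\gamma>2$. Lemma 2 below supplies a sufficient bound for every $\gamma>1$.

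I do not treat the by-products of [1] that lie outside Theorems A and B, such as the total area of the islands.

### Borrowed ideas and standard tools

Two ideas come from [1]: following orbits that gain speed at every bounce, and seeking islands where both flight times are nearly half-integers. The mass estimate in §2 is in the spirit of McMullen [9]. Rescaling to the Hénon map is a known technique for the standard map (see [5, 10]), and the twist of the Hénon map is well known (see [6]).

Lemma 2 concerns a spacing problem of the kind introduced by Fouvry and Iwaniec [7]. Its proof adapts the Poisson summation recursion of Robert and Sargos [11]. Their theorem counts a larger set of quadruples and loses a factor $N^\varepsilon$, so it does not give the bound we need. Our recursion stops after boundedly many steps and has no such loss.

Besides basic real and Fourier analysis, we use the one-dimensional stationary phase formula (stated in §5) and the following classical theorem.

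**Birkhoff–Moser theorem** [12, §§23, 32–34]. *Let $G$ be a real-analytic area-preserving map with a fixed point whose eigenvalues $e^{\pm i\omega}$ satisfy $e^{ij\omega}\ne1$ for $1\le j\le4$. In a suitable real-analytic area-preserving local coordinate $z\in\mathbb C$,*

$$
G(z)=z\,e^{i(\omega+\beta|z|^2)}+O(|z|^4).
$$

*The real number $\beta$, called the twist, depends continuously on the 3-jet of $G$ at the fixed point. If $\beta\neq0$, the fixed point is surrounded by arbitrarily small closed invariant curves on which $G$ is conjugate to irrational rotations.*

We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ for $X\ll Y\ll X$. We also put $e(x)=e^{2\pi ix}$.

## 2. Proof of Theorem A

Let $J=[-\frac16,-\frac1{12}]$. On $J+\mathbb Z$ we have

$$
a/2\le g\le a,\qquad \pi a\le g'\le 2\pi a .
$$

Take $R\ge1$ large and put $\lambda_j=(R+j)^{\gamma-1}$. Fix $t_0$, lift the times $t_j$ to $\mathbb R$, and regard $t_j,v_j$ as functions of $v_0\in[R,R+1]$. All constants below are independent of $t_0$.

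**Expansion.** Suppose that $t_1,\dots,t_n\in J+\mathbb Z$. For $0\le j\le n$ we then have

$$
R+ja/2\le v_j\le R+1+ja. \tag{1}
$$

So $T'(v_j)\asymp\lambda_j$, and $T'(v_j)\ge1$ if $R$ is large. The derivatives with respect to $v_0$ satisfy

$$
t_0'=0,\quad v_0'=1,\qquad t_{j+1}'=t_j'+T'(v_j)v_j',\qquad v_j'=v_{j-1}'+g'(t_j)t_j' .
$$

All terms are nonnegative. For $1\le j\le n$, the first recurrence gives $v'_{j-1}\le t'_j$. The second then gives $\pi a\,t_j'\le v_j'\le(1+2\pi a)t_j'$. Hence there is $B\ge1$, independent of $R$ and $n$, such that

$$
\frac{\lambda_0}{B}\le t_1'\le B\lambda_0,\qquad
\frac{\lambda_j}{B}\le\frac{t_{j+1}'}{t_j'}\le B\lambda_j\quad(1\le j\le n). \tag{2}
$$

**A Cantor set on each vertical line.** The only interval of level $0$ is $[R,R+1]$. Given an interval $I$ of level $n$, consider the integer translates of $J$ contained in $t_{n+1}(I)$. Their preimages in $I$ are the *children* of $I$, and have level $n+1$.

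By (2), $t_{n+1}$ is increasing on $I$, and $|t_{n+1}(I)|\ge\lambda_n/(12B)$. So the children are disjoint closed intervals. For $R$ large, their number is at least

$$
\lambda_n/(12B)-2\ge\lambda_n/(24B).
$$

Give $[R,R+1]$ mass 1, and divide the mass of each interval equally among its children. This defines a probability measure $\rho$ on the limiting Cantor set. By (1), $(t_0,v_0)\in\mathcal E$ for every $v_0$ in this set.

**The mass bound.** Put $P_n=\lambda_0\cdots\lambda_{n-1}$ and $\ell_n=B^n/P_n$, so that $\ell_0=1$. Since $P_n\ge(n!)^{\gamma-1}$, the numbers $\ell_n$ decay faster than any exponential. For an interval $I$ of level $n\ge1$, the bounds (2) and the count of children give

$$
\frac{1}{12B^nP_n}\le|I|\le\ell_n,\qquad
\rho(I)\le\frac{(24B)^n}{P_n}\le D^n|I|,\qquad D=288B^2 .
$$

Let $U$ be an interval with $0<|U|<1$, and let $n$ be least with $\ell_n\le|U|$. The intervals of level $n$ that meet $U$ have total length at most $3|U|$. So for each $\varepsilon\in(0,1)$,

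$$
\rho(U)\le3D^n|U|\le 3D^n\ell_{n-1}^{\,\varepsilon}\,|U|^{1-\varepsilon}\le C_\varepsilon|U|^{1-\varepsilon}. \tag{3}
$$

**Integration.** Cover $\mathcal E$ by countably many squares $V_i\times U_i$ of sides $r_i<1$. For each $t_0$, the intervals $U_i$ with $t_0\in V_i$ cover the Cantor set above $t_0$. By (3),

$$
1\le C_\varepsilon\sum_i r_i^{1-\varepsilon}\,\mathbf 1_{V_i}(t_0).
$$

Integrating over $t_0$ gives $\sum_i r_i^{2-\varepsilon}\ge1/C_\varepsilon$. Thus $\dim_H\mathcal E\ge2-\varepsilon$ for every $\varepsilon\in(0,1)$. ∎

**Remark.** The proof needs only an interval on which $g=2\dot\phi$ and $g'$ are both positive. So Theorem A holds for every nonconstant 1-periodic motion $\phi$ of class $C^2$.

## 3. Amplitudes that produce islands

Define $u_n$ by $T(u_n)=n/2$. For positive odd integers $n<m$, put

$$
d=u_m-u_n,\qquad \delta=\frac1{2\pi^2d\,T'(u_n)^2},\qquad W_{n,m}=[\,d-\delta,\ d-\delta/2\,].
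$$

We call $W_{n,m}$ a *window*.

**Lemma 1.** *If $a>0$ lies in windows $W_{n,m}$ with $n$ arbitrarily large, then $F$ has elliptic islands of period 2 with arbitrarily large $v$.*

*Proof.* Take a sequence of such windows with $n\to\infty$. Since $d>a$, we have $\delta\to0$ and $d\to a$. Pass to a subsequence along which $(d-a)/\delta\to\mu\in[\frac12,1]$.

**Rescaling.** Put $\varepsilon=T'(u_n)\delta$. Then $\varepsilon\to0$ and $\delta=2\pi^2d\,\varepsilon^2$. Since $T'(u_m)/T'(u_n)\to1$, Taylor's formula gives

$$
\begin{aligned}
T(u_n+\delta y)&=n/2+\varepsilon\,(y+o(1)),\\
T(u_m-\delta y)&=m/2-\varepsilon\,(y+o(1)),\\
g(\varepsilon x)=-g(\tfrac12+\varepsilon x)&=d-\delta\,(\mu+x^2+o(1)).
\end{aligned}
$$

The terms $o(1)$ tend to zero uniformly for bounded complex $x,y$, and therefore so do all their derivatives. Introduce the local charts

$$
\psi_+(x,y)=(\tfrac12+\varepsilon x,\ u_n+\delta y),\qquad
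\psi_-(x,y)=(-\varepsilon x,\ u_m-\delta y).
$$

Substitute these into $F$, using that $n$ and $m$ are odd. Both $\psi_-^{-1}F\psi_+$ and $\psi_+^{-1}F\psi_-$ converge, with all derivatives on compact sets, to the same Hénon map

$$
H(x,y)=\bigl(-x-y,\ \mu-y+(x+y)^2\bigr).
$$

So the analytic area-preserving maps $\psi_+^{-1}F^2\psi_+$ converge to $H^2$.

**Ellipticity.** The map $H$ fixes $(x_*,-2x_*)$, where $x_*=\sqrt{4-\mu}-2$. Its derivative there has determinant 1 and trace $2\cos\omega$, where

$$
\cos\omega=1-\sqrt{4-\mu}\in(-1,-1/\sqrt2).
$$

Thus we may take $3\pi/4<\omega<\pi$. Neither $e^{i\omega}$ nor $e^{2i\omega}$ is a root of unity of order at most 4.

**Twist.** The formula for $H$ gives $x\circ H+x\circ H^{-1}=-\mu-2x-x^2$. In terms of the function $\xi=x_*-x$, this reads

$$
\xi\circ H+\xi\circ H^{-1}-2\cos\omega\cdot\xi=\xi^2. \tag{4}
$$

Suppose the twist of $H$ is zero, so that $H(z)=e^{i\omega}z+O(|z|^4)$ in a local coordinate $z$. After multiplying $z$ by a nonzero complex constant, we can write

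$$
\xi=z+\bar z+pz^2+qz\bar z+\bar p\bar z^2+O(|z|^3).
$$

Up to degree three, the left side of (4) multiplies the coefficient of $z^j\bar z^k$ in $\xi$ by $2\cos((j-k)\omega)-2\cos\omega$. Comparing the coefficients of $z^2$, $z\bar z$ and $z^2\bar z$ gives

$$
(2\cos2\omega-2\cos\omega)\,p=1,\qquad(2-2\cos\omega)\,q=2,\qquad 0=2(p+q).
$$

Since $\cos2\omega>0>\cos\omega$, both $p$ and $q$ are positive. This contradicts the third equation. So $H$ has twist $\beta\ne0$, and $H^2$ has twist $2\beta\ne0$.

By the implicit function theorem, $\psi_+^{-1}F^2\psi_+$ has a nearby fixed point for large $n$. By continuity, this point is elliptic, has no resonance of order at most 4, and has nonzero twist. The Birkhoff–Moser theorem gives an island near $(\frac12,u_n)$. Its period is exactly 2, because $F$ sends it near $(0,u_m)$. ∎

## 4. Proof of Theorem B

We verify the hypothesis of Lemma 1. Put $\theta=1/\gamma\in(0,1)$, so that

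$$
u_n=\bigl(n/(2C)\bigr)^\theta,\qquad T'(u_n)\asymp n^{1-\theta}.
$$

### Every amplitude when $\gamma<2$

The idea is that the windows $W_{n,n+k}$ move by less than their length as $n$ increases, so they cannot jump over $a$.

Fix $a>0$. For a positive even $k$, let $d_n,\delta_n$ be the quantities attached to the pair $(n,n+k)$. Since $d_n$ is a constant multiple of $\int_0^k(n+x)^{\theta-1}dx$, we have

$$
d_n\le(1+2/n)\,d_{n+2},\qquad\text{and hence}\qquad \delta_{n+2}\le(1+2/n)\,\delta_n .
$$

For fixed $k$, $d_n\to0$ as $n\to\infty$. For fixed $n$, $d_n\to\infty$ and $\delta_n\to0$ as $k\to\infty$. So for large $k$ there is a largest odd $n$ with $a\le d_n-\delta_n/2$, and this $n$ tends to infinity with $k$.

Maximality gives $d_{n+2}<a+\delta_{n+2}/2$. Therefore

$$
a<d_n\le(1+2/n)\,a+(1+2/n)^2\,\delta_n/2 .
$$

The first inequality gives $\delta_n\to0$. It follows that $d_n\to a$ and $\delta_n\asymp n^{2\theta-2}$. As $\theta>\frac12$, we have $1/n=o(\delta_n)$. Thus $d_n\le a+(\frac12+o(1))\delta_n$, and $a\in W_{n,n+k}$ for all large even $k$.

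### Almost every amplitude when $\gamma>1$

We need the following estimate, which is proved in §5. Negative exponents and the free parameter $L$ are included for the sake of the induction.

**Lemma 2.** *Fix $\theta<1$ with $\theta\ne0$, a real $B\ge1$, and an integer $r\ge1$. For real $L\ge1$ and $1\le N\le L^r$, put*

$$
K=\frac NL,\qquad \nu_n=\frac L\theta\Bigl(\frac nN\Bigr)^\theta .
$$

*For $Y>0$, let $Q_B(Y)$ be the number of integer quadruples $(n_1,\dots,n_4)\in[N/B,BN]^4$ with*

$$
|\nu_{n_1}-\nu_{n_2}|\le B,\qquad|\nu_{n_3}-\nu_{n_4}|\le B,\qquad
|\nu_{n_1}-\nu_{n_2}-\nu_{n_3}+\nu_{n_4}|\le B/Y .
$$

*Then $Q_B(K^2)\ll N^2$, with a constant depending only on $\theta,B,r$.*

We use it with $\theta=1/\gamma$, $L=N^\theta$ and $r=\lceil\gamma\rceil$. Then $K=N^{1-\theta}$, and $\nu_n$ is a constant multiple of $u_n$.

Fix a compact interval $I_0\subset(0,\infty)$. For large $N$, consider all pairs of odd integers $(n,m)$ with $N\le n\le2N$ and $u_m-u_n\in I_0$. These pairs satisfy $m\le3N$ and $\delta\asymp K^{-2}$. Summing over them, define

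$$
Z_N=\frac KN\sum_{(n,m)}\mathbf 1_{W_{n,m}} .
$$

For fixed $n$, the numbers $u_m-u_n$ with $m$ odd pass through $I_0$ in steps of size $\asymp1/K$. So for any subinterval $I\subset I_0$ and all sufficiently large $N$, each $n$ contributes $\gg K|I|$ windows contained in $I$. Each window has length $\asymp K^{-2}$. Hence

$$
\liminf_{N\to\infty}\int_IZ_N\ge c|I|, \tag{5}
$$

where $c>0$ does not depend on $I$.

If two windows meet, their values of $d$ differ by $O(K^{-2})$. By Lemma 2 with a large fixed $B$, there are $O(N^2)$ such ordered pairs of windows. Therefore

$$
\int Z_N^2\ll\frac{K^2}{N^2}\cdot N^2\cdot K^{-2}=1 .
$$

A subsequence of $Z_N$ thus converges weakly in $L^2(I_0)$ to some $Z$. By (5), $Z\ge c$ almost everywhere.

Let $E_j$ be the set of $a\in I_0$ that lie in no window with $n\ge j$. For $N\ge j$, the function $Z_N$ vanishes on $E_j$. So

$$
c|E_j|\le\int_{E_j}Z=0 .
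$$

Every $a\in I_0$ outside the null set $\bigcup_jE_j$ satisfies the hypothesis of Lemma 1. Since $I_0$ is arbitrary, Theorem B follows. ∎

## 5. Proof of Lemma 2

We express the count as a mean value of an exponential sum. Poisson summation turns that sum into one of the same kind, with the same $L$ and with $N$ replaced by some $M\le N/L$. This allows an induction on $r$.

### Step 1. Counting and mean values

For an interval $E$, define the norm

$$
\|f\|_E=\Bigl(\sum_{j\in\mathbb Z}\Bigl(\int_{E\cap[j,j+1]}|f|^2\Bigr)^2\Bigr)^{1/4}.
$$

The integral of $|f(\tau)|^2|f(\tau')|^2$ over $\{(\tau,\tau')\in E^2:|\tau-\tau'|\le1\}$ lies between $\|f\|_E^4$ and $3\|f\|_E^4$. A change of variable with derivative $\asymp1$ changes the norm by a bounded factor, since images and preimages of unit intervals meet boundedly many unit intervals.

Let $S(\tau)=\sum_{n\ge1}w_ne(\tau\nu_n)$ be a finite sum with $0\le w_n\le1$, and let $Y\ge1$. We claim that

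$$
\|S\|_{[-Y,Y]}^4\ll YQ_B(Y)\quad\text{if }w_n=0\text{ outside }[N/B,BN], \tag{6}
$$

$$
\|S\|_{[-Y,Y]}^4\gg YQ_B(Y)\quad\text{if }w_n=1\text{ on }[N/B,BN]. \tag{7}
$$

Let $\kappa$ be even and integrable, and put $\hat\kappa(y)=\int\kappa(x)e(-xy)\,dx$. Expanding the squares gives

$$
\begin{aligned}
&\iint\kappa(\sigma)\kappa(\tau/Y)\,|S(\tau+\sigma)|^2|S(\tau)|^2\,d\sigma\,d\tau\\
&\qquad=Y\sum w_{n_1}w_{n_2}w_{n_3}w_{n_4}\,\hat\kappa(\nu_{n_1}-\nu_{n_2})\,
\hat\kappa\bigl(Y(\nu_{n_1}-\nu_{n_2}-\nu_{n_3}+\nu_{n_4})\bigr).
\end{aligned}
$$

For (6), take $\kappa(x)=(\sin x/x)^2$. It is nonnegative and $\gg1$ on $[-1,1]$. Its transform is bounded and supported in $[-1/\pi,1/\pi]$. So every contributing quadruple also has $|\nu_{n_3}-\nu_{n_4}|\le2/\pi$, and is counted by $Q_B(Y)$.

For (7), take $\kappa(x)=\max(0,1-2B|x|)$. It is at most 1 and is supported in $[-\frac12,\frac12]$. Its transform is nonnegative everywhere and $\gg1$ on $[-B,B]$.

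### Step 2. Poisson summation

Fix a smooth $w:\mathbb R\to[0,1]$ that equals 1 on $[1/B,B]$ and is supported in $[1/(2B),2B]$. From now on, take $w_n=w(n/N)$.

Let $M\ge1$ and $Y=MK$, and write $\tau=sY$ with $1\le s\le2$. Poisson summation gives

$$
S(\tau)=N\sum_{h\in\mathbb Z}\int w(x)\,e\bigl(MN\,\Phi(x)\bigr)\,dx,\qquad
\Phi(x)=\frac{sx^\theta}{\theta}-\eta x,\quad \eta=\frac hM .
$$

Choose $B^*>1$, depending only on $\theta$ and $B$, so that $|\Phi'|\gg1+|\eta|$ on the support of $w$ whenever $\eta\notin(1/B^*,B^*)$. For those $h$, two integrations by parts bound the integral by $O(N^{-2}(M+|h|)^{-2})$. Their total contribution to $S$ is $O(1)$.

For $\eta\in[1/B^*,B^*]$, the phase satisfies $\Phi''<0$ and has the unique critical point $x_0=(\eta/s)^{1/(\theta-1)}$. The stationary phase formula [8, §7.7] says that, for $\Lambda\ge1$,

$$
\int w\,e(\Lambda\Phi)\,dx=\Lambda^{-1/2}\,b(s,\eta)\,e\bigl(\Lambda\Phi(x_0)-\tfrac18\bigr)+O(\Lambda^{-1}),
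\qquad b(s,\eta)=\frac{w(x_0)}{|\Phi''(x_0)|^{1/2}} .
$$

This is uniform, because $(s,\eta)$ ranges over a fixed compact set. We use it with $\Lambda=MN$ for $O(M)$ values of $h$, so the errors again contribute $O(1)$ to $S$.

Direct substitution gives $MN\,\Phi(x_0)=-\tau^*\nu_h^*$, where

$$
\theta^*=\frac{\theta}{\theta-1},\qquad
\nu_h^*=\frac L{\theta^*}\Bigl(\frac hM\Bigr)^{\theta^*},\qquad
\tau^*=Ys^{1-\theta^*}.
$$

Note that $\theta^*<1$ and $\theta^*\ne0$. So the $\nu^*_h$ are the frequencies of Lemma 2 for the parameters $\theta^*,L,M$.

The amplitude $b$ is smooth and vanishes at $\eta=B^*$. Writing $b(s,h/M)=-\int_{h/M}^{B^*}\partial_\eta b\,d\eta$ and exchanging the sum and the integral, we obtain

$$
|S(\tau)|\ll1+\sqrt{\frac NM}\int_{1/B^*}^{B^*}|S^*_\eta(\tau^*)|\,d\eta,
\qquad S_\eta^*(\sigma)=\sum_{M/B^*\le h\le\eta M}e(\sigma\nu_h^*). \tag{8}
$$

### Step 3. Induction

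We induct on $r$, for all $\theta$ and $B$ simultaneously. For $n\asymp N$, the sequence $\nu_n$ increases in steps of size $\asymp1/K$.

If $K\le1$, then $n_1$ determines $n_2$, and $n_3$ determines $n_4$, up to $O(1)$ choices. This gives the bound $O(N^2)$, and in particular settles $r=1$.

Now let $r\ge2$ and $K>1$. By (7) and the symmetry $|S(-\tau)|=|S(\tau)|$, it suffices to prove

$$
\|S\|_{[0,K^2]}\ll\sqrt{KN}. \tag{9}
$$

*The range $[0,K]$.* We have $Q_{2B}(K)\ll N^2K$. Indeed, there are $O(N^2)$ choices of $(n_1,n_3)$, then $O(K)$ choices of $n_2$, and then $O(1)$ choices of $n_4$. So (6), with $2B$ in place of $B$, gives $\|S\|_{[0,K]}\ll\sqrt{KN}$.

*The range $[K,K^2]$.* Cover it by the intervals $[Y,2Y]$, where $Y=MK$ and $M=1,2,4,\ldots$ with $M\le K$. The map $\tau\mapsto\tau^*$ has derivative $\asymp1$ and sends $[Y,2Y]$ onto $[Y,Y']$, where $Y'=2^{1-\theta^*}Y$.

Let $Q^*$ be the counting function for the parameters $\theta^*,B^*,L,M$. It is nonincreasing, and $Y'\ge M^2\ge(M/L)^2$. Since $M\le N/L\le L^{r-1}$, the induction hypothesis gives

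$$
Q^*(Y')\le Q^*\bigl((M/L)^2\bigr)\ll M^2 .
$$

By (6), $\|S_\eta^*\|_{[Y,Y']}\ll Y^{1/4}\sqrt M$, uniformly in $\eta$. Applying Minkowski's inequality to (8), we get

$$
\|S\|_{[Y,2Y]}\ll Y^{1/4}+\sqrt{N/M}\;Y^{1/4}\sqrt M\ll Y^{1/4}\sqrt N .
$$

These bounds form a geometric series over $Y\le K^2$, with sum $O(\sqrt{KN})$. This proves (9), and hence Lemma 2. ∎

## References

1. J. De Simoi, *Stability and instability results in a model of Fermi acceleration*, Discrete Contin. Dyn. Syst. 25 (2009), 719–750; arXiv:0803.1192.
2. J. De Simoi, *Abundance of escaping orbits in a family of anti-integrable limits of the standard map*, Ph.D. thesis, University of Maryland, 2009.
3. J. De Simoi, *Fermi acceleration in anti-integrable limits of the standard map*, Comm. Math. Phys. 321 (2013), 703–745; arXiv:1204.5667.
4. D. Dolgopyat, *Bouncing balls in non-linear potentials*, Discrete Contin. Dyn. Syst. 22 (2008), 165–182.
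5. P. Duarte, *Plenty of elliptic islands for the standard family of area preserving maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994), 359–409.
6. H. R. Dullin, J. D. Meiss and D. Sterling, *Generic twistless bifurcations*, Nonlinearity 13 (2000), 203–224.
7. É. Fouvry and H. Iwaniec, *Exponential sums with monomials*, J. Number Theory 33 (1989), 311–333.
8. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
9. C. McMullen, *Area and Hausdorff dimension of Julia sets of entire functions*, Trans. Amer. Math. Soc. 300 (1987), 329–342.
10. N. Miguel, C. Simó and A. Vieiro, *From the Hénon conservative map to the Chirikov standard map for large parameter values*, Regul. Chaotic Dyn. 18 (2013), 469–489.
11. O. Robert and P. Sargos, *Three-dimensional exponential sums with monomials*, J. Reine Angew. Math. 591 (2006), 1–20.
12. C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics*, Springer, 1971.
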